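# The Delay Threshold and Four Types of Bursting in a Subcritical Hopf Oscillator with a Nonlinear Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bursting system alternates between rest and rapid firing. Sethia and Sen found numerically that delaying the quadratic feedback of a subcritical Hopf oscillator replaces a saddle-node on a limit cycle (SNLC) by a saddle separatrix loop (SSL), and they simulated two types of bursts. We prove that this transition occurs throughout an explicit unbounded region of parameters, and we bound the threshold delay. The main tool is a phase functional which increases for every delay. For a weak, slowly rotating stimulus we derive the width of a burst and the number of spikes in it. At large shear we prove that the same stimulus produces all four possible burst types, and that reversing its rotation exchanges the two types not previously found in the model.

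## 1. Introduction

A burst is classified by the bifurcation that starts the spiking and the one that stops it [1]. Where an SNLC curve meets an SSL curve, spiking can start through an SNLC or an ordinary saddle-node (SN), and can stop through an SNLC or an SSL. The unfolding of such a point is classical for ordinary differential equations [2,3], and its role in neuronal firing is discussed in [1,4]. Parabolic (SNLC/SNLC) and square-wave (SN/SSL) bursts were analysed in [5,6].

Sethia and Sen [7,8], building on [9], located such a point numerically in an oscillator with delayed feedback; see also [10]. They observed that delay makes bursts denser and longer, and remarked that the mixed types SNLC/SSL and SN/SNLC should be possible. Delay-induced homoclinic orbits have been computed for a related model [11], and a theta neuron with delayed impulses has been solved explicitly [12]. We know of no proof of the transition for the equation of [7]. The unfolding theory assumes the critical loop, whose existence is here a global problem in infinite dimensions.

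In this paper we prove the existence of the threshold (Theorem 1), obtain a law for the enhancement of bursts (Theorem 3), and realize all four types (Theorem 4). The unfolding and its reduction to a quadratic equation with reset follow the ideas of [1–3]. The new ingredients are the monotone phase, the global estimates, and two signs in a Melnikov calculation. At the particular parameter values simulated in [7] we prove less, namely the SNLC for small delays (Theorem 2).

## 2. The Model

The equation is
$$\dot z=F(|z|^2)z-kz^2(t-\tau)+s,\qquad F(u)=u-u^2+i(\omega+bu).\tag{1}$$
Here $k$ is the feedback strength and $s$ is an input, taken to be zero unless stated otherwise. Throughout, the shear satisfies $b\le-1/2$, and $\nu=\omega+b>0$.

Put $z=re^{i\theta}$, $\rho=\ln r$ and $u=r^2$, and let a subscript $\tau$ denote a delayed value. With $\psi=2\theta_\tau-\theta$,
$$\dot\rho=u-u^2-k\frac{u_\tau}{r}\cos\psi,\qquad \dot\theta=\omega+bu-k\frac{u_\tau}{r}\sin\psi.\tag{2}$$

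Nonzero equilibria satisfy $kz=F(u)$, so $k^2=Q(u):=|F(u)|^2/u$. We have
$$Q''=6u-4+2\omega^2/u^3\ge8\sqrt\omega-4>0,\qquad Q'(1)<0<Q'(\omega/|b|).$$
Thus $Q$ has a unique minimum $k_c^2$, attained at some $u_c\in(1,\omega/|b|)$. Two equilibria are born at $k=k_c$ from the point $z_c=r_ce^{i\theta_c}$, where $\pi/2<\theta_c<\pi$. Define
$$c=-\cot\theta_c,\quad m=\sqrt{1+c^2},\quad K=mk_c,\quad X=u-u_c,\quad \hat\rho=\rho-\rho_c .$$

The phase $\vartheta=\theta-\theta_c-c\rho$ obeys
$$\dot\vartheta=P(u)-mk\frac{u_\tau}{r}\cos(\psi-\theta_c),\qquad P(u)=\nu+b(u-1)+cu(u-1).\tag{3}$$
Since $P=m\,\mathrm{Re}(Fe^{-i\theta_c})$, it is tangent at $u_c$ to $m|F|$, and hence to $K\sqrt u$. Therefore
$$P(u)=K\frac{u+u_c}{2r_c}+cX^2.\tag{4}$$
For $\tau=0$ and $k=k_c$ this gives
$$\dot\vartheta=cX^2+\frac{K}{2r_c}|z-z_c|^2.\tag{5}$$
So $d\vartheta$ is a left null vector of the Jacobian at $z_c$, and the fold is nondegenerate. Applying $d\vartheta$ to changes of $k$ and $s$ shows that a small constant input moves the fold to
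$$k_f(s)=k_c+\mathrm{Re}(s/z_c^2)+O(|s|^2).\tag{6}$$
The equilibria, and hence $k_f$, do not depend on $\tau$.

With $g=2e^{-\lambda\tau}-1$, the characteristic function at $z_c$ is
$$\Delta(\lambda)=\lambda^2+2\lambda\,[u_c^2+(g-1)\,\mathrm{Re}F(u_c)]+k_c^2u_c\,g(g-1).$$
In particular
$$\Delta'(0)=2u_c^2(1-\tau/\tau_B),\qquad \tau_B=u_c/k_c^2.\tag{7}$$
For $\mathrm{Re}\,\lambda\ge0$ we have $|g|\le3$, $|g-1|\le2\tau|\lambda|$ and $\mathrm{Re}(g-1)\le0$. As $\mathrm{Re}F(u_c)<0$, it follows that $\mathrm{Re}(\Delta/\lambda)\ge2u_c^2(1-3\tau/\tau_B)$. We shall only need delays $\tau<\tau_B/3$. For these, zero is a simple root and all other roots lie in the left half-plane.

At $k=k_c$ there is then exactly one nonconstant orbit tending to $z_c$ as $t\to-\infty$, the *separatrix*. We call it a *loop* if it converges to $z_c$ again after one turn around the origin. A loop is *noncentral* if it returns in the strong stable manifold, and *central* otherwise.

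## 3. The Bifurcations

**Theorem 1.** *Let $b\le-1/2$ and $0<\nu\le1/10$. There is a threshold $\tau_t\in(0,1.5/\nu)$ with the following properties.*

*(a) The separatrix is a loop for $0\le\tau\le\tau_t$. For $\tau=0$, and for all but finitely many $\tau<\tau_t$, the loop is central and an SNLC bifurcation occurs at $k_c$.*

*(b) For $\tau$ slightly above $\tau_t$, a stable limit cycle coexists with the stable node for $k_c<k<k_h(\tau)$ and ends in an SSL at $k_h(\tau)$. Moreover $k_h-k_c\sim C(\tau-\tau_t)^{2n}$ for some $C>0$ and odd $n$.*

*(c) If $\nu$ is below an absolute constant, then $\tau_t\ge0.3/\nu$.*

For $\omega=1$ this covers $-1<b\le-0.9$, part of the range of shear discussed in [7].

**Theorem 2.** *For $\omega=1$ and $b=-1/2$, the separatrix is a central loop for all sufficiently small $\tau\ge0$.*

### 3.1 The neighbourhood of a loop

Suppose that the separatrix is a loop at $\tau=\tau_0$. If $\tau_0>0$, rescaling time by $\tau$ gives a fixed space of histories on which the equation depends analytically on $\tau$. If $\tau_0=0$, we keep $\tau=0$ and work in the plane. For use in Section 4 we allow $\dot s=i\Omega s$, and treat $p=(k,\tau,s,\Omega)$ as additional centre variables near $p_0=(k_c,\tau_0,0,0)$.

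We use the centre manifold theorem with its strong stable fibration [13,14]. It gives local coordinates $(\xi,\eta)$ of any prescribed finite smoothness, with $\xi\in\mathbb R$, in which the centre manifold is $\eta=0$ and
$$\dot\xi=h(\xi,p)=\mu+\xi^2+O(|\xi|^3)+O(\Omega),\qquad \mu=\mu(k,\tau,s).\tag{8}$$
For some $\gamma>0$, the component $\eta(t)$ and its first derivatives in the initial state and, for large $t$, in time are $O(e^{-\gamma t})$.

To recall why $h$ is independent of $\eta$, project the state at time $t$ to the centre manifold and flow it back there for time $t$. After the usual cut-off, successive corrections decay exponentially, while derivatives of the centre flow grow at an arbitrarily small rate. The limit as $t\to\infty$ is therefore smooth, and an affine normalization of it is $\xi$.

The unfolding parameter is $\mu=a^2(k_f(s)-k)$ with $a$ smooth. At $k=k_c$, $s=0$,
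$$a=\frac{\sqrt{k_cQ''(u_c)}}{2(1-\tau/\tau_B)}.\tag{9}$$
Indeed, the characteristic function of a nearby equilibrium equals $-u^2Q'(u)$ at $\lambda=0$. By (7) its small root is $\lambda\sim Q''X/[2(1-\tau/\tau_B)]$. Now use $Q''X^2\sim4k_c(k-k_c)$ and $\lambda^2\sim-4\mu$.

Choose $\delta$ so small that $h$ is convex and $|h_\xi|\le\gamma/2$ for $|\xi|\le\delta$. Let $\Sigma=\{\xi=\delta,\ |\eta|\le\delta'\}$ with $\delta'$ much smaller. After a sufficiently long time $T_0$, fixed in the rescaled units, the point $(\delta,\eta)$ has gone round the loop to a point $(\xi_0(\eta,p),\eta_0(\eta,p))$ well inside the chart. For $\Omega=0$ put
$$\sigma=\xi_0(0,p),\qquad \sigma_0(\tau)=\sigma|_{k=k_c,\,s=0}.$$
The cases $\sigma_0<0$, $\sigma_0=0$ and $\sigma_0>0$ correspond to a central loop, a noncentral loop, and a separatrix that makes a second turn.

**Lemma 1.** *For $\Omega=0$ and $p$ near $p_0$, there is a periodic orbit near the loop exactly when $h>0$ on $[\sigma,\delta]$. It is unique and stable. If $\sigma>0$ and $h(\sigma)=0$, there is an SSL.*

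*Proof.* Let $T_1=\int_{\xi_0}^\delta d\xi/h$ if $h>0$ on $[\xi_0,\delta]$, and $T_1=\infty$ otherwise. This time is uniformly large when $\delta'$ and $|p-p_0|$ are small. Let $R(\eta)$ be the next intersection with $\xi=\delta$, with $R=0$ when $T_1=\infty$. Then $R$ is continuous.

Where $T_1$ is finite, $h(\delta)\le h(\xi_0)e^{\gamma T_1/2}$, so $|\partial T_1/\partial\xi_0|\le Ce^{\gamma T_1/2}$. Hence
$$|R|\le Ce^{-\gamma T_1},\qquad \|DR\|\le Ce^{-\gamma T_1/2}.\tag{10}$$
Thus $R$ is a contraction of $\Sigma$ with constant at most $1/2$.

If $T_1$ is infinite at $\eta=0$, the fixed point is $0$ and there is no periodic orbit. If $T_1$ is finite at $\eta=0$, it is finite at the fixed point too, since otherwise that point would be $0$. Finally, if $\sigma$ is the positive zero of $h$, the unstable manifold of the saddle returns in its stable manifold $\xi=\sigma$. ∎

In particular, a central loop gives an SNLC.

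**Lemma 2.** *Near $\tau_0>0$, the function $\sigma_0$ is an analytic function times a continuous nonvanishing one.*

*Proof.* The map that advances a history by one delay is holomorphic in the complexified state and in $\tau$. In scaled spectral coordinates it is $(x,y)\mapsto(x',y')$, where for $|y|\le|x|$,
$$1/x'=1/x-1+E,\qquad y'=Ay+B,$$
with $\|A\|<1$, $E=O(|x|+|y/x|)$ and $B=O(|x|^2)$. We seek a backward orbit $(1/w_j,y_j)$, $j\ge j_0$, from
$$w_j=j-\sum_{j_0<i\le j}E_i,\qquad y_j=\sum_{i>j}A^{i-j-1}B_i .$$
The right sides map the unit ball $|w_j-j|<j^{1/2}$, $|y_j|<j^{-7/4}$ holomorphically into a ball of radius $O(j_0^{-1/4})$. By Cauchy's estimate they define a contraction of the half ball when $j_0$ is large. This gives a point of the separatrix that is analytic in $\tau$.

The strong stable manifold is also analytic. Evaluate an analytic defining function of it at a fixed, large iterate of this point. The result differs from $\sigma_0$ by a continuous nonvanishing factor, because $\xi$ is another defining function and obeys (8). ∎

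We also use the reduction for small delays [15]. Consider a smooth family $\dot x=f(x,x_\tau)$ on a bounded region. For small $\tau$, the solutions that stay in the region for all past times obey an ordinary differential equation
$$\dot x=f(x,x)-\tau D_2f(x,x)f(x,x)+O(\tau^2).\tag{11}$$
Its right side has any prescribed finite smoothness in $x$, $\tau$ and the parameters. A central loop of a planar system persists as long as its saddle-node does. A central loop at $\tau=0$ therefore persists for small $\tau>0$.

### 3.2 A monotone phase

In Sections 3.2 and 3.3 we assume $\nu\le1/10$ and write $k=k_c$.

Setting $u=1$ in (4) gives $\nu=K(1+u_c)/(2r_c)+c(u_c-1)^2\ge K$. The real part of $kz_c=F(u_c)$ gives $r_c(u_c-1)=Kc/m^2$. Thus $u_c-1\le\min(k,K/2)$ and $c(u_c-1)\le K$. Comparing $P'(u_c)$ in (3) and (4) gives $c(2u_c-1)\ge|b|$. Consequently
$$K\le\nu\le1.051K,\quad u_c\le1.05,\quad c\ge0.45,\quad k\le0.092,\quad ck^2\le K/20 .$$

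Histories in the annulus $-\tfrac34k\le\rho\le\tfrac12k$ remain there, whatever the delay. On the outer boundary, $\dot\rho\le r[k-r(u-1)]<0$. On the inner boundary,
$$\dot\rho\ge\tfrac32ke^{-9k/4}-ke^{7k/4}>0,$$
because $e^{4k}<3/2$. The annulus contains $z_c$ in its interior, so it contains the separatrix. On it,
$$0.87\le u\le1.1,\quad -2.5k\le X\le1.05k,\quad 0.93\le P/K\le1.4,\quad \frac{d(u-u^2)}{d\rho}\le-1.25.\tag{12}$$

We now correct $\vartheta$ by a memory term of Lyapunov–Krasovskii type:
$$\Phi(t)=\vartheta(t)+c\rho_c-\int_{t-\tau}^tH(u(t'))\,dt',\qquad H=\frac{KX}{r_c}+\frac c2X^2 .$$
Treating the two signs of $X$ separately in (12) gives $H\le0.16K$.

**Lemma 3.** *For every $\tau\ge0$, solutions in the annulus satisfy*
$$\dot\Phi\ge\tfrac18(X^2+X_\tau^2)+K\frac{u_\tau}{r}\,[1-\cos(\psi-\theta_c)].$$
*The separatrix is a loop if and only if $\Phi\le2\pi$ along it, with the lift chosen so that $\Phi(-\infty)=0$.*

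*Proof.* From (3) and (4),
$$\dot\Phi=\frac c2(X^2+X_\tau^2)+\frac{K}{rr_c(r+r_c)}\Big[XX_\tau-\frac{r+2r_c}{2(r+r_c)}X^2\Big]+K\frac{u_\tau}{r}[1-\cos(\psi-\theta_c)].\tag{13}$$
The factor before the first bracket is at most $0.056$, and that bracket is at least $-\frac32(X^2+X_\tau^2)$. Since $c/2\ge0.225$, the inequality follows.

If $\Phi$ is bounded, then $\dot\Phi\to0$, because it is nonnegative, integrable and uniformly continuous. Thus $u\to u_c$ and $\cos(\psi-\theta_c)\to1$. Convergence of $\Phi$ now implies convergence of $\theta$, and $\psi$ has the same limit. So $z\to z_c$, and $\Phi$ tends to $2\pi$ times the number of turns. On the separatrix this number is positive, since $\Phi\equiv0$ would force $z\equiv z_c$. ∎

### 3.3 The threshold

We prove Theorem 1 by shooting in $\tau$.

**Step 1: at $\tau=0$ there is a central loop.** Consider the wedge $\Phi-2\pi<-m|\hat\rho|$ in the lifted annulus. On its boundary $|\theta-\theta_c-2\pi|\le2m|\hat\rho|$, so $|z-z_c|\le3.15m|\hat\rho|$. Also $|X|\le2.2|\hat\rho|$ and $|\hat\rho|\le1.25k$. Equations (2), (5) and (12) give, on the boundary,
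$$\frac{d|\hat\rho|}{dt}\le-(1.25-3.15K)|\hat\rho|\le-0.9|\hat\rho|,\qquad \dot\Phi\le(4.84c+5Km^2)\hat\rho^2\le0.62m|\hat\rho| .$$
The vertex is an equilibrium, so the separatrix cannot leave the wedge. By Lemma 3 it is a loop. It is central because the strong stable direction, $d\vartheta=0$, lies outside the wedge.

**Step 2: at $\tau_*=4/(3K)$ the phase $\Phi$ exceeds $2\pi$.** Note that $\tau_*<\tau_B/3$ and $\tau_*<1.5/\nu$. Put $\chi=2\vartheta_\tau-\vartheta$ and $y=2\rho_\tau-\rho\in[-2k,1.75k]$. Then
$$\frac{u_\tau}{r}\cos(\psi-\theta_c)=\mathrm{Re}\big(e^{i\chi}e^{(1+ic)y}\big),\qquad |e^{(1+ic)y}-1|\le m|e^y-1|\le2K\le0.2 .$$
Hence (3) and (12) give
$$v(\chi):=0.73-\cos\chi\le\dot\vartheta/K\le2.6,\qquad \dot\chi\le K(5.2-v(\chi)).$$

Suppose that the separatrix is a loop. Then $\chi$ passes from $\pi/2$ to $3\pi/2$ on some interval $[t_0,t_1]$, staying between these values. The mean of $v$ over this range is $\bar v=0.73+2/\pi$. Jensen's inequality gives
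$$K(t_1-t_0)\ge\int_{\pi/2}^{3\pi/2}\frac{d\chi}{5.2-v}\ge\frac{\pi}{5.2-\bar v}>0.81,$$
$$\vartheta(t_1)-\vartheta(t_0)\ge\int_{\pi/2}^{3\pi/2}\frac{v\,d\chi}{5.2-v}\ge\frac{\pi\bar v}{5.2-\bar v}>1.11 .$$

If $t_1-t_0\ge\tau_*$, the gain $\vartheta(t_1)-\vartheta(t_1-\tau_*)$ is at least $0.73\cdot\frac43$. Otherwise, since $\dot\vartheta\ge-0.27K$ always, it is at least $1.11-0.27(\frac43-0.81)$. Both numbers exceed $0.96$. As $\vartheta=\chi+2(\vartheta-\vartheta_\tau)$, we obtain
$$\Phi(t_1)>\tfrac{3\pi}2+1.92-\tfrac43(0.16)>2\pi .$$
This contradicts Lemma 3.

**Step 3: the first overshoot.** Let $O$ be the set of $\tau\in(0,\tau_*]$ for which $\Phi$ exceeds $2\pi$ on the separatrix. It is relatively open and contains $\tau_*$. By Step 1 and (11), it contains no small delays. Thus $\tau_t=\inf O$ lies in $(0,\tau_*)$, and the separatrix is a loop for every $\tau\le\tau_t$.

By Lemma 2, the set of delays near which all loops are noncentral is open and closed in $(0,\tau_t]$. It misses the small delays, so it is empty. The noncentral delays are therefore isolated and finite in number. This proves (a).

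Near $\tau_t$ we have $\sigma_0>0$ exactly on $O$. Hence $\sigma_0\sim C_1(\tau-\tau_t)^n$ with $C_1>0$ and $n$ odd. The $k$-derivative of $h(\sigma)$ at $(k_c,\tau_t)$ is $-a^2$. So $h(\sigma)=0$ defines a curve
$$k_h(\tau)-k_c\sim\sigma_0(\tau)^2/a^2 .$$
Between $k_c$ and $k_h$ we have $\sigma=\sigma_0+O(\sigma_0^2)$. Lemma 1 now gives (b).

**Step 4: the lower bound.** Let $K\tau\le0.3$ and $D=2\pi-\Phi$. For small $K$ we claim that, along the separatrix,
$$D>0,\qquad -\dot D<2.5KD,\qquad |\hat\rho|<4kD .$$
These inequalities hold near $t=-\infty$. Consider a first time at which one fails. All constants implied below are absolute.

Gronwall's inequality gives $D>0$ and $D\le D_\tau\le e^{0.75}D$ up to that time. Since $ck\le K$ and $H=O(K|\hat\rho|)$, we have $\theta-\theta_c-2\pi=-D(1+O(K))$. Thus $|\psi-\theta_c-2\pi|\le(3.24+O(K))D$.

Using $1-\cos y\le\frac34|y|$ in (13) gives $-\dot D\le(2.43+O(K))KD$. So the second inequality cannot fail. If $|\hat\rho|=4kD$, then (2) and (12) give
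$$\frac{d|\hat\rho|}{dt}\le(-5+3.24+O(K))kD<4k\dot D,$$
so the third cannot fail either. Hence $\tau\notin O$, and $\tau_t\ge0.3/K\ge0.3/\nu$. ∎

### 3.4 The case $\omega=1$, $b=-1/2$

To prove Theorem 2 it suffices, by (11), to treat $\tau=0$. The signs of $Q'=3u^2-4u+\frac54-u^{-2}$ give $1.1825<u_c<1.1826$. Then $k_c\approx0.4251$, $z_c\approx-0.508+0.962i$, $c\approx0.528$ and $\tau_B\approx6.545$.

With $z=x+iy$, put $L=x+2y$ and $q=y-2x$. Their values at $z_c$ are $L_c\approx1.415$ and $q_c\approx1.977$. We have $u=(L^2+q^2)/5$ and
$$\dot L=(u-u^2)L-(1-u/2)q-\tfrac15k_c(L^2-4Lq-q^2).$$
On $L=L_c$ this is $q_c-q$ times a cubic in $q$. The coefficients of the cubic are within $10^{-3}$ of those of
$$0.057q^3+0.012q^2-0.118q+0.086 .$$
For $q\ge0$ the cubic therefore exceeds $0.056q^3-0.119q+0.085>0.018$. So $\dot L>0$ on the segment $L=L_c$, $0\le q<q_c$, whose inner end has $r<0.64$. Also $\dot\theta<0$ on the ray $\theta=\theta_c$, $r>r_c$.

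Lifted to the next turn, the segment and the ray form a barrier which the separatrix cannot cross while $r\ge0.65$. During that time (5) gives $\theta\ge\theta_c+c\hat\rho$, so $1.7<\theta\le2\pi+\theta_c$.

It remains to exclude a descent from $r=0.75$ to $r=0.65$. In this strip $\dot\theta>0$ and $\dot\rho\ge r(0.328-0.4251\cos\theta)$. Thus $\rho$ can decrease only in the single window $|\theta-2\pi|<0.69$, where $\dot\theta>0.5$. Its total decrease is at most
$$\frac{0.75}{0.5}\int_{-\pi}^{\pi}(0.4251\cos\theta-0.328)_+\,d\theta<0.135<\ln\frac{0.75}{0.65}.$$

The separatrix therefore stays behind the barrier. It is bounded, since $\dot\rho<0$ for large $r$, and by (5) it returns to $z_c$ after one turn. At $z_c$ the segment has slope $d\theta/d\rho=L_c/q_c>c$, whereas the strong stable manifold has slope $c$. Both branches of that manifold lie beyond the barrier, so the loop is central. ∎

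## 4. Analysis of bursting

We now apply the stimulus of [7], $s=\varepsilon e^{i\Omega t}$. Fix $d\in(-1,1)$ and set
$$k=k_c+\frac{\varepsilon d}{u_c},\qquad \phi=\Omega t-2\theta_c,\qquad \ell=\frac{\sqrt{\varepsilon k_cQ''(u_c)/u_c}}{2(1-\tau/\tau_B)} .$$
We start the oscillator at $\phi\equiv\pi \pmod{2\pi}$, at the stable node of the system with $s$ frozen, and follow it for one period of the stimulus. A spike is a crossing of $\Sigma$. Let $N$ be the number of spikes.

### 4.1 The width of a burst and its number of spikes

**Theorem 3.** *Suppose that the separatrix is a loop at $\tau_0$. Let $\varepsilon\to0$ and $\tau\to\tau_0$, with $\tau=0$ if $\tau_0=0$, in such a way that*
$$\sigma_0(\tau)/\ell\to\zeta\in[-\infty,\sqrt{1+d}).$$
*For each sufficiently small $\varepsilon$, the spikes fill an arc $I$ of stimulus phases as $\Omega\to0$. On closed arcs before $I$ there are no spikes, and on closed arcs after $I$ their number stays bounded. Moreover, with $\zeta_+=\max(\zeta,0)$,*
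$$|I|=\arccos d+\arccos(d-\zeta_+^2)+o(1),\qquad \lim_{\Omega\to0}|\Omega|N=\ell\,[G(\zeta)+o(1)],$$
*where*
$$G(\zeta)=\int_{-\arccos d}^{\arccos(d-\zeta_+^2)}\left[\int_\zeta^\infty\frac{dy}{y^2+\cos\phi-d}\right]^{-1}d\phi .$$

*Proof.* We first freeze $\phi$. By (6) and (9), with errors measured in $C^1$,
$$\mu=\ell^2(\cos\phi-d+o(1)),\qquad \sigma=\sigma_0+O(\varepsilon).$$
So $J=\{\mu>0\}$ is an arc. Let $J'\supseteq J$ be the set on which the cycle of Lemma 1 exists, and let $T(\phi)$ be its period.

If $\zeta<0$, then $\sigma<0$ and $J'=J$. If $\zeta\ge0$, then $h(\sigma)=\ell^2(\cos\phi-d+\zeta^2+o(1))$ has exactly two zeros, both simple. The sign of $\sigma$ is constant between each end $\phi_e$ of $J$ and the neighbouring zero. This is immediate for $\zeta>0$. For $\zeta=0$ the distance between them is $O(\sigma(\phi_e)^2/\varepsilon)$, over which $\sigma$ changes by only $O(\sigma(\phi_e)^2)$.

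Thus $J'$ is an arc, and the following rule holds.

> At an end of $J$ where $\sigma<0$ there is an SNLC. At an end where $\sigma>0$ there is an SN, and $J'$ continues beyond it to an SSL.

Let $I$ run from the point where $\phi$ enters $J$ to the point where it leaves $J'$.

Now let $\Omega$ be small. The passage from $\xi_0$ to $\delta$ is still long, so every return lies in $\Sigma$. On closed arcs before $I$ we have $\dot\xi<0$ at $\xi=0$, and no spike occurs.

On compact subarcs of $J$ the return times are bounded, and each return differs by $O(\Omega)$ from the frozen contraction $R$. After $j$ returns, the distance from its moving fixed point is $O(2^{-j}+|\Omega|)$. By induction this estimate continues through compact subarcs of the interior of $I$, where return times near the fixed point are bounded. The interspike intervals there are therefore $T(\phi)+o(1)$.

On a closed arc after $I$, $\sigma$ is strictly below the larger zero of $h$. Solutions starting a fixed distance below this zero are trapped when $\Omega$ is small. So a spike with sufficiently small $|\eta|$ is the last one on the arc. A sufficiently long return produces such an $\eta$. A return of bounded duration halves $|\eta|$ up to $O(\Omega)$, because $R(0)=0$. Hence only boundedly many spikes occur on this arc.

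Spikes are at least $T_0$ apart, so short arcs around the ends of $I$ contribute arbitrarily little to $|\Omega|N$. It follows that
$$|\Omega|N\to\int_I\frac{d\phi}{T(\phi)} .$$

Finally let $\varepsilon\to0$. On the cycle, (10) gives $\xi_0=\sigma+O(e^{-\gamma T_1})$. Since $\sigma\le C\ell$ and $h\le C(\ell^2+\xi^2)$, we have $1/T_1\le C(\ell+e^{-\gamma T_1})$. As $T_1$ is large, this yields $1/T=O(\ell)$ and $\xi_0=\sigma+o(\ell)$. The substitution $\xi=\ell y$ now gives
$$\ell T\to\int_\zeta^\infty\frac{dy}{y^2+\cos\phi-d}$$
inside the limiting arc. Dominated convergence completes the proof. ∎

The same description holds in any later period that begins near the node. We make no claim for a solution which is then still following the saddle.

Theorem 3 makes the enhancement observed in [7] quantitative. Write $\mathcal N(\tau)=\lim_{\Omega\to0}|\Omega|N$, and suppose that the undelayed loop is central. At a fixed delay, a central loop has $\zeta=-\infty$ and a noncentral loop has $\zeta=0$. Since $G(0)=2G(-\infty)$,
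$$\lim_{\varepsilon\to0}\frac{\mathcal N(\tau)}{\mathcal N(0)}=\begin{cases}(1-\tau/\tau_B)^{-1}&\text{for a central loop},\\[2pt] 2(1-\tau_t/\tau_B)^{-1}&\text{for }\tau=\tau_t.\end{cases}\tag{14}$$
The factor 2 is the familiar effect of skipping half of the saddle-node bottleneck [1,4]. The function $G$ is strictly increasing and describes the crossover through the threshold.

For a central loop and small $\varepsilon$, the arc $I=J$ does not depend on the delay at all. In the weak and slow limit, therefore, delay makes parabolic bursts denser without widening them. Widening begins at the threshold.

### 4.2 The four types of bursting

**Theorem 4.** *There is an open interval of values of $\nu$ for each of which the following holds when $-b$ is sufficiently large. There is $\tau_t>0$ such that the separatrix is a central loop for $0\le\tau<\tau_t$, and Theorem 1(b) holds. For every $d\in(-1,1)$ and small $\varepsilon$ there are delays $\tau_1,\tau_2=\tau_t+O(\varepsilon)$, with*
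$$\tau_2-\tau_1\sim C\varepsilon\sqrt{1-d^2},\qquad C>0,$$
*such that the bursts for $\tau=\tau_t+O(\varepsilon)$ have the following types.*

| | $\tau<\tau_1$ | $\tau_1<\tau<\tau_2$ | $\tau>\tau_2$ |
|---|---|---|---|
| $\Omega>0$ | SNLC/SNLC | SNLC/SSL | SN/SSL |
| $\Omega<0$ | SNLC/SNLC | SN/SNLC | SN/SSL |

*Proof.* **The limit of large shear.** Freeze $s$ and put $(\rho,k,s)=(w,\kappa,S)/|b|$. The equations are smooth in $1/|b|$. At $1/|b|=0$ they become
$$\dot\theta=\nu-2w,\qquad \dot w=-2w-\kappa\cos\psi+\mathrm{Re}(Se^{-i\theta}).$$
Their fold surface is $\kappa-S=\nu e^{i\alpha}$, with $\alpha$ real. On it, $\Theta=\theta-\pi-\alpha$ satisfies
$$\ddot\Theta+2\dot\Theta=2\nu(1-\cos\Theta)+2\kappa[\cos(\Theta+\alpha)-\cos(2\Theta_\tau-\Theta+\alpha)].$$
By (11), the velocity $V(\Theta)=\dot\Theta$ obeys, to first order in $\tau$,
$$V'=\frac{2\nu(1-\cos\Theta)}{V}-2-4\kappa\tau\sin(\Theta+\alpha).\tag{15}$$

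**The critical pendulum.** For $\tau=0$ this is the classical driven pendulum, and its separatrix starts as $V\sim\nu\Theta^2/2$. If $\nu<1/2$, then $2\nu(1-\cos\Theta)$ is a supersolution of (15), so there is a central loop. If $\nu\le4$, then $\frac\nu2(1-\cos\Theta)$ is a subsolution. Therefore
$$V>\tfrac\nu2(1-\cos\Theta),\qquad V'<2\qquad(0<\Theta<2\pi).\tag{16}$$

For $\nu=4$ we get $V(\pi)>4$, and $4\sin(\Theta/2)$ is a subsolution on $[\pi,2\pi)$. So there is no central loop at $\nu=4$. Having a central loop and having $V(2\pi)>0$ are both open conditions. Hence a noncentral loop exists at some $\nu_*\in[1/2,4]$.

**The splitting.** Let $\mathcal S$ be the value of $V$ on the separatrix minus its value on the strong stable manifold, both taken at $\Theta=\pi$. It is smooth on the fold surface, also for small $1/|b|$, where we read $V$ as $\nu-2w$. It has the sign of $\sigma$.

We differentiate $\mathcal S$ at $\nu=\nu_*$, $\tau=0$ by Melnikov's method at a saddle-node [16]. The variational equation of (15) has the integrating factor $W=Ve^{2t}$, where $t=t(\Theta)$ is time along the loop. Indeed
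$$W'=2\nu(1-\cos\Theta)\,e^{2t}/V>0 .$$
The function $W$ is bounded because the stable eigenvalue is $-2$. Boundary terms vanish because the equilibria do not move. Thus
$$W(\pi)\,\partial_\nu\mathcal S=\int_0^{2\pi}\frac{2W(1-\cos\Theta)}{V}\,d\Theta>0,\qquad W(\pi)\,\partial_\tau\mathcal S=4\kappa(M_1\cos\alpha-M_2\sin\alpha),$$
where
$$M_1=-\int_0^{2\pi}W\sin\Theta\,d\Theta,$$
$$M_2=\int_0^{2\pi}W\cos\Theta\,d\Theta=-2\nu\int_0^{2\pi}\frac{e^{2t}}{V}(1-\cos\Theta)\sin\Theta\,d\Theta .$$

Pair $\Theta$ with $2\pi-\Theta$ in these integrals. Since $W$ increases, $M_1>0$. The function $e^{2t}/V$ has logarithmic derivative $(2-V')/V$, which is positive by (16). Hence $M_2>0$ as well.

At $\tau=0$ the splitting is independent of $\kappa$ and $\alpha$. Also $\sin\alpha=-\mathrm{Im}\,S/\nu$. Fix $\nu$ slightly below $\nu_*$. Then at $S=0$ the splitting increases through zero at a small delay $\tau_t>0$. There
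$$\partial_\tau\mathcal S>0,\qquad \partial\mathcal S/\partial(\mathrm{Im}\,S)>0,$$
the second inequality following by integrating the mixed derivative in $\tau$.

These properties persist for large $|b|$, and $z_c^2\to1$ in that limit. The end of Step 3 in Section 3.3 gives Theorem 1(b). By the implicit function theorem, the threshold on the fold surface is
$$\tau_t(s)=\tau_t+A_1\,\mathrm{Re}(s/z_c^2)-A_2\,\mathrm{Im}(s/z_c^2)+O(|s|^2),\qquad A_2>0 .$$

**The two crossings.** The stimulus crosses the fold at two points $s_\pm$, where
$$s_\pm/z_c^2=(\varepsilon/u_c)\big(d\pm i\sqrt{1-d^2}\big)+O(\varepsilon^2).$$
Put $\tau_1=\tau_t(s_+)$ and $\tau_2=\tau_t(s_-)$. Their difference has the stated form, with $C=2A_2/u_c$.

For $\tau=\tau_t+O(\varepsilon)$, Theorem 3 applies with $\zeta=0$. The sign of $\sigma$ is that of $\tau-\tau_1$ at $s_+$, and that of $\tau-\tau_2$ at $s_-$. When $\Omega>0$ the stimulus enters $J$ at $s_-$ and leaves it at $s_+$. When $\Omega<0$ the order is reversed. The rule in the proof of Theorem 3 now gives the table. ∎

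## 5. Conclusions

For $b\le-1/2$ and $0<\omega+b\le1/10$, a phase that increases for every delay turns the global bifurcation problem into a shooting problem. This proves that delay changes the SNLC into an SSL with bistability. The threshold is less than $1.5/(\omega+b)$, and is of exactly that order as $\omega+b\to0$. A weak and slow stimulus gives bursts whose spike count and width follow Theorem 3. At large shear the threshold differs at the two points where the stimulus crosses the fold, and this produces both mixed burst types.

We have not proved the existence of the threshold $\tau_t\approx0.3759$ reported in [7] for $\omega=1$, $b=-1/2$. There our results give the SNLC and the first line of (14) for small delays, with $\tau_B\approx6.545$. It also remains open whether the threshold in Theorem 1 is unique and transversal, and whether the mixed types occur at moderate shear.

## References

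[1] E. M. Izhikevich, Int. J. Bifurcation Chaos 10 (2000) 1171.

[2] S. Schecter, SIAM J. Math. Anal. 18 (1987) 1142.

[3] S.-N. Chow and X.-B. Lin, Differential Integral Equations 3 (1990) 435.

[4] J. Hesse, J.-H. Schleimer and S. Schreiber, Phys. Rev. E 95 (2017) 052203; arXiv:1606.07398.

[5] G. B. Ermentrout and N. Kopell, SIAM J. Appl. Math. 46 (1986) 233.

[6] D. Terman, SIAM J. Appl. Math. 51 (1991) 1418.

[7] G. C. Sethia and A. Sen, Bursting in a subcritical Hopf oscillator with a nonlinear feedback, arXiv:nlin/0603053.

[8] G. C. Sethia and A. Sen, Excitable dynamics in the presence of time delay, arXiv:nlin/0603052.

[9] D. V. Ramana Reddy, A. Sen and G. L. Johnston, Physica D 144 (2000) 335.

[10] G. C. Sethia, J. Kurths and A. Sen, Phys. Lett. A 364 (2007) 227.

[11] J. Hizanidis, R. Aust and E. Schöll, Delay-induced multistability near a global bifurcation, arXiv:nlin/0702002.

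[12] C. R. Laing and B. Krauskopf, Proc. R. Soc. A 478 (2022) 20220292.

[13] O. Diekmann, S. A. van Gils, S. M. Verduyn Lunel and H.-O. Walther, *Delay Equations*, Springer, 1995.

[14] S.-N. Chow, X.-B. Lin and K. Lu, J. Differential Equations 94 (1991) 266.

[15] C. Chicone, J. Differential Equations 190 (2003) 364; J. Dynam. Differential Equations 16 (2004) 805.

[16] S. Schecter, SIAM J. Math. Anal. 18 (1987) 1699.
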